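\documentclass[10pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cB}{\mathscr B}
\newcommand{\cU}{\mathscr U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\G}{\mathrm G}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}[2]{\llbracket #1,#2\rrbracket}

\title{\large\bf Gap Universality for Dyson Brownian Motion by Monotone Comparison}
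\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Erd\H os and Schnelli that a locally rigid
Dyson Brownian motion has universal gap statistics after a very short time. The gaps
are squeezed between those of two Gaussian ensembles of slightly different densities.
The proof covers all $\beta\ge1$, gives an explicit polynomial rate, and needs neither
level repulsion nor any assumption on the distant particles.
\end{abstract}

\section{Introduction and motivation}

Wigner predicted that the spacings between the eigenvalues of a large random matrix
depend only on its symmetry class. Dyson~\cite{Dy} suggested a dynamical explanation.
When the matrix entries diffuse, the eigenvalues form a system of repelling particles,
the \emph{Dyson Brownian motion (DBM)}, which should reach local equilibrium long
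before its global density has changed. Erd\H os, Schlein and Yau~\cite{ESY} turned
this picture into a method of proof. Their entropy argument identifies averages over
many gaps. A single gap with a prescribed label is harder, and Erd\H os and
Yau~\cite{EY} treated it by developing a De Giorgi--Nash--Moser theory for a discrete
parabolic equation with singular random coefficients. Bourgade, Erd\H os, Yau and
Yin~\cite{BEYY} then observed that an equation of this type governs the difference of
two DBMs driven by the same noise.

These works concern densities that are constant in time. Erd\H os and
Schnelli~\cite{ES} proved single gap universality for the DBM with a general,
time-dependent density and any $\beta\ge1$, assuming local rigidity, level repulsion
and weak control of the distant particles. Their proof constructs a local Gibbs
measure, proves relaxation to it, and couples it to the original flow. It takes
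from~\cite{EY} the universality of local Gibbs measures, the H\"older regularity
theorem and a finite speed of propagation estimate. The independent work of Landon and
Yau~\cite{LY} on $\beta=1,2$ also rests on level repulsion and H\"older regularity.

Two later methods dispense with the regularity theorem. Landon, Sosoe and
Yau~\cite{LSY} homogenize the parabolic equation. Bourgade~\cite{Bo} found the simplest
argument known to us, written for generalized Wigner matrices. It combines a stochastic
advection equation with a maximum principle, which is localized by a finite speed of
propagation estimate and an induction on scales. Both methods require rigidity for a
whole family of interpolating processes. In a different direction, Bourgade and
Huang~\cite{BH} characterize the limiting point process by its loop equations. Their
convergence criterion involves neither labels nor a rate.

In the present paper we prove the theorem of~\cite{ES} by comparison. We use the
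coupling of~\cite{BEYY} and the fact that it preserves inequalities between gaps. This
\emph{gap monotonicity} is due to Aggarwal and Huang~\cite[Section~2.3]{AH} and to
Mangoubi and Vishnoi~\cite{MV}; we reprove the linear version that we need. We also
borrow Nash's energy argument~\cite{Na}, applied to this equation in~\cite{EY}, and the
general idea of squeezing a system between two perturbed reference systems, for which
see, e.g.,~\cite{Ag}. Gap monotonicity does not apply directly, since rigidity gives
no inequality between individual gaps. Our observation is that a small, deliberate
\emph{mismatch of the densities} creates such an inequality, up to a small error, after
a short time.

The proof works in one window and on one time interval. It has no regularity or
homogenization theory, no local Gibbs measures, no interpolating processes and no
regularization of the singular interaction. Apart from classical facts about the DBM
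and the semicircular flow, we quote only the bulk rigidity of the Gaussian ensemble,
which is an input in~\cite{ES} as well. We do not obtain the optimal rate
of~\cite{Bo} or the fixed energy universality of~\cite{LSY}.

\medskip
\emph{Notational conventions:} The letters $c,C$ stand for positive constants that may
depend on the fixed parameters and on the test function, but not on $N$, which is
always large. We write $\ii ab=[a,b]\cap\mathbb Z$. The Euclidean scalar product and
norm are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$.

\section{Main results}

\subsection{Stieltjes transform and semicircular flow}\label{sec:flow}

Let $\varrho$ be a probability measure on $\R$. The semicircular flow
$\varrho_t=\cF_t[\varrho]$ consists of the probability measures whose Stieltjes
transforms $m_t(z)=\int(y-z)^{-1}\dd\varrho_t(y)$ solve
\begin{equation}\label{flow}
 m_t(z)=\int_\R\frac{\dd\varrho(y)}{\e^{-t/2}y-z-(1-\e^{-t})m_t(z)}\,,
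 \qquad \im m_t(z)>0\,,\quad \im z>0\,.
\end{equation}
We use two classical facts~\cite{Pa,Bi}. First, $\cF_{t+h}=\cF_h\circ\cF_t$. Second,
$\cF_t[\varrho]$ is the limiting spectral distribution of
$\e^{-t/2}X_d+(1-\e^{-t})^{1/2}U_d$ as $d\to\infty$. Here $X_d$ are deterministic
diagonal $d\times d$ matrices with limiting spectral distribution $\varrho$, and $U_d$
are GUE matrices, normalized so that their operator norms tend to $2$.

We denote a measure and its density by the same symbol. The quantiles are
\[
 \gamma_k(t)=\inf\{E:\varrho_t((-\infty,E])\ge k/N\}\,.
\]
Those of the semicircle law $\varrho_{sc}(E)=\frac1{2\pi}\sqrt{(4-E^2)_+}$ are
called $\gamma_{k,sc}$.

\subsection{Dyson Brownian motion}

For $\beta\ge1$ and independent standard Brownian motions $B_i$, the DBM is the
solution of
\begin{equation}\label{dbm}
 \dd\lambda_i=\sqrt{\frac2{\beta N}}\,\dd B_i
 +\Big(\frac1N\sum_{j\ne i}\frac1{\lambda_i-\lambda_j}-\frac{\lambda_i}2\Big)\dd t\,,
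 \qquad i\in\ii1N\,.
\end{equation}
For each ordered initial condition there is a unique strong solution, and almost surely
$\lambda_1(t)<\dots<\lambda_N(t)$ for all $t>0$; see~\cite[Section~4.3.1]{AGZ}
and~\cite{RS}. The Gaussian $\beta$-ensemble
\[
 \mu_\G(\dd\lambda)\propto\one(\lambda_1<\dots<\lambda_N)
 \prod_{i<j}(\lambda_j-\lambda_i)^\beta\prod_i\e^{-\beta N\lambda_i^2/4}\,\dd\lambda
\]
is invariant. Its expectation is denoted by $\E^\G$.

\subsection{Main result}

A \emph{labeling} is a shift $\ell(i)=i+\ell(0)$ of the integers, possibly random.

\begin{theorem}\label{thm}
Fix $\beta\ge1$, $E_*\in\R$, $\delta\in[0,1/20]$, $\epsilon>0$ with
$\epsilon\ge2\delta$, $\omega\in(0,1/10]$ and $\alpha\in(0,1/2)$. Let $\lambda(t)$
solve~\eqref{dbm} with a deterministic initial condition, let
$\varrho_t=\cF_t[\varrho]$ with $\varrho$ possibly depending on $N$, and let
$0\le t_1<t_2\le t_1+N^{-\epsilon}$. Let $k_*$ be the largest index with
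$\gamma_{k_*}(t_1)\le E_*$. Suppose that the following hold for some fixed
$\Sigma,\sigma>0$.
\begin{itemize}
\item[$(1)$] \emph{Regularity.} The function $m_{t_1}$ has a continuous extension to
$\mathcal D_\Sigma=\{z:|\re z-E_*|\le\Sigma,\ \im z\ge0\}$, on which $|m_{t_1}|\le C$
and $|\partial_zm_{t_1}|\le CN^\delta$. Moreover, $\varrho_{t_1}\ge c$ on
$[E_*-\Sigma,E_*+\Sigma]$.
\item[$(2)$] \emph{Local rigidity.} There is a time-independent labeling $\ell$ such
that, with $L=\ell^{-1}(k_*)$, for all $\xi,D>0$ and $N\ge N_0(\xi,D)$,
\[
 \P\Big(|\lambda_i(t)-\gamma_{\ell(i)}(t)|\le N^{-1+\xi}
 \ \text{ for all }t\in[t_1,t_2]\Big)\ge1-N^{-D}\,,\qquad |i-L|\le\sigma N\,.
\]
\end{itemize}
Let $T\in[t_1+N^{-1+\omega},t_2]$ and $L'\in\ii{\alpha N}{(1-\alpha)N}$, and set
$\varrho_*=\varrho_T(\gamma_{\ell(L)}(T))$ and
$\varrho_\#=\varrho_{sc}(\gamma_{L',sc})$. Then for fixed $n$, any smooth compactly
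supported $\cO:\R^n\to\R$, and any indices with $|i_0-L|\le N^{1/2}$ and
$|i_0'-L'|\le N^{1/2}$,
\begin{equation}\label{main}
 \E\,\cO\Big(\big(N\varrho_*(\lambda_{i_0}(T)-\lambda_{i_0+j}(T))\big)_{j=1}^n\Big)
 =\E^\G\cO\Big(\big(N\varrho_\#(\lambda_{i_0'}-\lambda_{i_0'+j})\big)_{j=1}^n\Big)
 +O(N^{-\omega/20})\,.
\end{equation}
\end{theorem}

\begin{remark}
The choice $\omega=2\delta$ gives Theorem~2.1 of~\cite{ES}, with the explicit exponents
$\mathfrak f=\delta/10$ and $\chi=1/2$ in the notation of that paper (where
$\gamma_{\ell(L)}$ is shortened to $\gamma_L$). Our hypotheses are contained in its
Assumptions $(1)$ and $(2a)$. Its Assumptions $(2b)$, $(3)$ and $(4)$, on weak rigidity
of the distant particles, level repulsion and H\"older continuity of the paths, are not
needed.
\end{remark}

\begin{remark}
The statement in~\cite{ES} formally admits $\delta=0$. Its proof chooses an integer
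between a positive power of $N$ and $N^\delta$, so it requires $\delta>0$, and we read
the statement accordingly. For $\delta=0$, Theorem~\ref{thm} still applies with
arbitrarily small $\omega>0$. We make no claim when $T-t_1=N^{-1+o(1)}$, where
relaxation with a polynomial rate is not expected.
\end{remark}

\subsection{Strategy of the proof of Theorem~\ref{thm}}

We rescale $\lambda$ to a process $x$ with unit mean spacing. On a window of indices we
couple it to a stationary process $y$ with spacing $1-1/M$, where $M$ is a small power
of $N$ that bounds the rigidity errors. The difference $v=x-y$ solves a linear
parabolic equation, and rigidity says that
\[
 v_i=v_0+i/M+r_i\,,\qquad |r_i|\le2M\,,
\]
at all times. We write a gap of $v$ at the final time as $\langle q,v\rangle$ plus a
forcing term, where $q$ solves the dual equation.

The first step is gap monotonicity, which says that the tail sums $Q_k=\sum_{i>k}q_i$
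are nonnegative. The linear part of $v$ therefore contributes $\sum_kQ_k/M\ge0$. The
second step reads the same identity backwards. The gap and $\langle q,r\rangle$ are
both $O(M)$, so $\sum_kQ_k=O(M^2)$, a bound much smaller than the length of the window
or of the time interval. In the third step we conclude that $q$, being the gradient of
a vector of such small mass, has tiny averages over long blocks. It then decays so fast
that $\langle q,r\rangle$ is negligible by Cauchy--Schwarz.

Thus the gaps of $x$ are at least those of $y$, up to $O(1/M)$. Comparison with the
spacing $1+1/M$ gives the opposite bound. The forcing term comes from the particles
outside the window, and it is controlled beforehand by one application of It\^o's
formula.

\section{Concepts}

\subsection{Rigidity of the Gaussian ensemble}

The following is the Gaussian case of~\cite[Theorem~3.1]{BEY}.

\begin{proposition}\label{prop:BEY}
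For $\beta,\alpha,\xi>0$ there are $c,C>0$ such that
$\mu_\G(|\lambda_k-\gamma_{k,sc}|>N^{-1+\xi})\le C\e^{-N^c}$ for all
$k\in\ii{\alpha N}{(1-\alpha)N}$.
\end{proposition}

In Appendix~\ref{app:time} we check that this bound holds uniformly in time along the
stationary DBM.

\subsection{Microscopic DBM}

All scales are powers of one large integer $M$:
\begin{equation}\label{scales}
 H=M^{15}\,,\qquad \tau=M^{16}\,,\qquad R=M^{20}\,,\qquad K=M^{37}\,.
\end{equation}
The window is $I=\ii{-K}K$ and the time interval is $[0,\tau]$. The number $R$ will be
the width of a boundary layer, and $H$ a block length.

\begin{definition}
A \emph{microscopic DBM} is a continuous adapted process $(x_i(s))_{i\in\Lambda}$,
$s\in[0,\tau]$, indexed by a finite interval of integers $\Lambda\supset I$, that is
strictly increasing in $i$ at all times and solves
\begin{equation}\label{micro}
 \dd x_i=\sqrt{2/\beta}\,\dd W_i
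 +\Big(\sum_{j\in\Lambda\setminus\{i\}}\frac1{x_i-x_j}-\kappa x_i\Big)\dd s
\end{equation}
with a constant $\kappa\ge0$ and independent standard Brownian motions $W_i$. For
$a\in[1/2,2]$, a realization is \emph{$a$-rigid} if
\begin{equation}\label{rigid}
 |x_j(s)-x_i(s)-a(j-i)|\le M\qquad\text{for all } i,j\in I\,,\ s\in[0,\tau]\,.
\end{equation}
\end{definition}

Let $\lambda$ solve~\eqref{dbm} and be strictly ordered at time $t_0$. For an index
$j\in\ii{K+1}{N-K}$ and a number $\nu>0$, the process
\begin{equation}\label{zoom}
 x_i(s)=N\nu\,\lambda_{j+i}\Big(t_0+\frac s{N\nu^2}\Big)
\end{equation}
is a microscopic DBM, with $\kappa=(2N\nu^2)^{-1}$ and
$W_i(s)=\nu\sqrt N\,[B_{j+i}(t_0+s/(N\nu^2))-B_{j+i}(t_0)]$.

\subsection{Discrete gradients}

We call $k\in\ii{-K}{K-1}$ the \emph{bond} between the sites $k$ and $k+1$, and we set
\[
 \nabla u_k=u_{k+1}-u_k\,,\qquad \Delta_k=\min\{K-k,\ K+1+k\}\,.
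\]
So $\Delta_k$ counts the sites of $I$ on the shorter side of the bond. On any interval
of sites, summation by parts gives
\begin{equation}\label{abel}
 \sum_iq_iu_i=\sum_k\Big(\sum_{i>k}q_i\Big)\nabla u_k
 \qquad\text{whenever }\sum_iq_i=0\,.
\end{equation}

\section{Localizing the dynamics}

Let $x$ be a microscopic DBM. The confinement and the particles outside $I$ contribute
$-f_i$ to the drift of $x_i$, $i\in I$, where
\begin{equation}\label{force}
 f_i=F(x_i)\,,\qquad F(u)=\kappa u+\sum_{j\in\Lambda\setminus I}\frac1{x_j-u}\,.
\end{equation}
On $[x_{-K},x_K]$ the derivative $F'(u)=\kappa+\sum_{j\notin I}(x_j-u)^{-2}$ is
nonnegative and convex. In particular $\nabla f_k\ge0$, so the external force can only
compress the window. The next lemma says that a window which stays rigid cannot have
been compressed much. Put
\[
 \Pi(s)=\sum_{k:\,\Delta_k\le2R}\Delta_k\nabla f_k(s)\,.
\]

\begin{lemma}\label{lem:force}
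Fix $a\in[1/2,2]$. Outside an event of probability at most $C/M$, every $a$-rigid
realization satisfies
\begin{equation}\label{forcebounds}
 \int_0^\tau\Pi(s)\,\dd s\le C\tau R\,,\qquad\quad
 \max_{k:\,\Delta_k>2R}\nabla f_k(s)\le\frac{8M}{R^2}\,\Pi(s)
 \quad\text{for all }s\in[0,\tau]\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $J$ consist of the last $4R$ sites of $I$, let $\bar x$ be the mean of
$(x_i)_{i\in J}$, and set
\[
 Z=\frac12\sum_{i\in J}(x_i-\bar x)^2=\frac1{2|J|}\sum_{i<j\text{ in }J}(x_j-x_i)^2\,.
\]
Define $f^J$ by~\eqref{force} with $J$ in place of $I$. The additional terms are
increasing too, so $\nabla f^J_k\ge\nabla f_k\ge0$ on the bonds of $J$. The interaction
of each pair in $J$ contributes exactly $1$ to the drift of $Z$. Hence It\^o's formula
and~\eqref{abel} give
\begin{equation}\label{virial}
 \dd Z=\sqrt{\frac2\beta}\sum_{i\in J}(x_i-\bar x)\,\dd W_i
 +\bigg[\binom{|J|}2+\frac{|J|-1}\beta-\sum_kw_k\nabla f_k^J\bigg]\dd s\,,
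\end{equation}
where $k$ runs over the bonds of $J$ and
\[
 w_k=\sum_{i\in J,\,i>k}(x_i-\bar x)
 =\frac1{|J|}\sum_{i\le k<j\text{ in }J}(x_j-x_i)\ge0\,.
\]
The last sum has $\Delta_k(4R-\Delta_k)$ terms, and the mean of $j-i$ over them is
$2R$. For an $a$-rigid realization we thus have
\[
 w_k\ge\tfrac12\Delta_k(2aR-M)\ge\tfrac14R\Delta_k\qquad\text{if }\Delta_k\le2R\,.
\]
Rigidity also gives $Z<200R^3$ at all times and, by the second formula for $Z$,
$|Z(\tau)-Z(0)|\le CMR^2$.

Stop the martingale in~\eqref{virial} as soon as $Z\ge200R^3$, which does not change it
on rigid realizations. Its variance at time $\tau$ is then at most $C\tau R^3$. By
Chebyshev's inequality, its modulus is at most $\tau R^2$ outside an event of
probability $C/(\tau R)$. Integrating~\eqref{virial}, we obtain
\[
 \frac R4\int_0^\tau\sum_{k=K-2R}^{K-1}\Delta_k\nabla f_k\,\dd s\le C\tau R^2\,.
\]
Together with the same estimate at the left end of $I$, this is the first bound
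in~\eqref{forcebounds}.

For the second bound, note that $f_{K-R}-f_{K-2R}\le\Pi/R$, while
$x_{K-R}-x_{K-2R}\ge R/4$. So $F'\le4\Pi/R^2$ at some point of $[x_{K-2R},x_{K-R}]$,
and likewise at some point of $[x_{-K+R},x_{-K+2R}]$. By convexity $F'\le4\Pi/R^2$ on
all of $[x_{-K+2R},x_{K-2R}]$. It remains to use $\nabla x_k\le2M$.
\end{proof}

\section{Universal gap statistics after a short time}

Theorem~\ref{thm} will follow from two applications of the next result.

\begin{proposition}\label{prop:compare}
Let $x,y$ be microscopic DBMs driven by the same $W_i$ for $i\in I$. Their index sets
and their constants $\kappa$ may differ. Let $a,b\in[1/2,2]$ with $a-b=1/M$. Outside an
event of probability at most $C/M$, if $x$ is $a$-rigid and $y$ is $b$-rigid, then
\[
 \nabla x_p(\tau)\ge\nabla y_p(\tau)-C/M\qquad\text{for all }|p|\le K/2\,.
\]
\end{proposition}

The exceptional event is that of Lemma~\ref{lem:force} for $x$. We fix a realization
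outside it for which $x$ and $y$ are rigid, and a bond $p$ with $|p|\le K/2$. The three
steps below are deterministic.

\subsection{Step 1: Monotonicity}

Let $v_i=x_i-y_i$ for $i\in I$. Let $f$ be given by~\eqref{force}, and let $g$ be the
same quantity for $y$. The noise cancels in the difference, and
\begin{equation}\label{heat}
 \partial_sv=-\cB v-f+g\,,\qquad
 (\cB u)_i=\sum_{j\in I\setminus\{i\}}B_{ij}(u_i-u_j)\,,\qquad
 B_{ij}=\frac1{(x_i-x_j)(y_i-y_j)}\,.
\end{equation}
The coefficients $B_{ij}(s)$ are positive, symmetric and continuous on $[0,\tau]$.

Let $\cU(s)$ be the propagator of $\partial_su=-\cB u$ from time $s$ to time $\tau$.
Recall that a linear system of differential equations with continuous coefficients
preserves nonnegative vectors if its off-diagonal coefficients are nonnegative. As the
rows and columns of $\cB$ sum to zero, $\cU(s)$ is doubly stochastic. Define
\[
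 q_i(s)=\cU_{p+1,i}(s)-\cU_{p,i}(s)\,,\qquad Q_k(s)=\sum_{i>k}q_i(s)\,.
\]
Since $\partial_s\cU=\cU\cB$ and $\cB$ is symmetric,
\begin{equation}\label{dual}
 \partial_sq=\cB q\,,\qquad q_i(\tau)=\one(i=p+1)-\one(i=p)\,,\qquad
 \sum_iq_i=0\,,\qquad\sum_i|q_i|\le2\,.
\end{equation}

\begin{lemma}\label{lem:mono}
For every bond $k$ and every $s\in[0,\tau]$ we have $0\le Q_k(s)\le2\Delta_k/K$.
\end{lemma}

\begin{proof}
We first show that $\cU(s)$ preserves nondecreasing vectors. Let $\one_{>l}$ be the
indicator of $\{i\in I:i>l\}$. Any vector $u$ equals $\sum_l\nabla u_l\one_{>l}$ up to
a constant. So $\partial_su=-\cB u$ implies
$\partial_s\nabla u_k=\sum_l\Gamma_{kl}\nabla u_l$ with
$\Gamma_{kl}=-\nabla(\cB\one_{>l})_k$. Explicitly,
\[
 \Gamma_{kl}=\sum_{j>l}(B_{k+1,j}-B_{kj})\quad\text{if }k<l\,,\qquad\quad
 \Gamma_{kl}=\sum_{j\le l}(B_{kj}-B_{k+1,j})\quad\text{if }k>l\,.
\]
These numbers are nonnegative, because $B_{ij}$ increases as $i$ moves towards $j$.
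Hence $\nabla u\ge0$ is preserved.

Now take $u=\cU(s)\one_{>k}$. It is nondecreasing with values in $[0,1]$, and
$Q_k=u_{p+1}-u_p\ge0$. Since $\cU(s)$ preserves sums,
\[
 (K-p)\,u_{p+1}\le\sum_iu_i=K-k\,,\qquad
 (K+1+p)(1-u_p)\le\sum_i(1-u_i)=K+1+k\,.
\]
The upper bound follows from $Q_k\le\min\{u_{p+1},1-u_p\}$ and $|p|\le K/2$.
\end{proof}

\subsection{Step 2: Using the mismatch of the densities}

By rigidity,
\[
 v_i(s)=v_0(s)+\frac iM+r_i(s)\,,\qquad |r_i(s)|\le2M\,.
\]
Introduce
\[
 A(s)=\sum_kQ_k(s)\,,\qquad A_*=\max_{0\le s\le\tau}A(s)\,,\qquad
 \Phi=\int_0^\tau\sum_kQ_k\nabla f_k\,\dd s\,.
\]
From~\eqref{heat}, \eqref{dual} and~\eqref{abel} we get
$\partial_s\langle q,v\rangle=\sum_kQ_k(\nabla g_k-\nabla f_k)$. We integrate over
$[s,\tau]$ and use that $Q$, $\nabla f$ and $\nabla g$ are nonnegative. This gives the
key inequality
\begin{equation}\label{key}
 \nabla v_p(\tau)\ \ge\ \frac{A(s)}M+\langle q(s),r(s)\rangle-\Phi\,,
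 \qquad s\in[0,\tau]\,.
\end{equation}

To bound $\Phi$, use $Q_k\le2\Delta_k/K$ on the bonds with $\Delta_k\le2R$, and
$\sum_kQ_k\le A_*$ on the others. Lemma~\ref{lem:force} and~\eqref{scales} yield
\[
 \Phi\le\Big(\frac2K+\frac{8MA_*}{R^2}\Big)\int_0^\tau\Pi\,\dd s
 \le\frac CM+\frac{CA_*}{M^3}\,.
\]
Moreover, $\nabla v_p(\tau)\le3M$ by rigidity, and $|\langle q,r\rangle|\le4M$
by~\eqref{dual}. Taking the maximum over $s$ in~\eqref{key}, we find
$A_*/M\le CM+CA_*/M^3$. As $A_*$ is finite and $M$ is large, we conclude that
\begin{equation}\label{mass}
 A_*\le CM^2\,,\qquad\qquad\Phi\le C/M\,.
\end{equation}

\subsection{Step 3: Decay of the dual solution}

Fix $s$. On some residue class of bonds modulo $H$, the sum of the $Q_k$ is at most
$A_*/H$. Cut $I$ at all bonds of this class except the first and the last. The
resulting blocks $J$ satisfy $H\le|J|\le2H$. The sum of $q$ over a block is the
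difference of the values of $Q$ at its two ends, with the value $0$ at the ends of $I$.
Since $Q\ge0$,
\[
 \sum_J\Big|\sum_{i\in J}q_i\Big|\le\frac{2A_*}H\,.
\]
Within a block, rigidity gives $B_{ij}\ge(5H)^{-2}$. Using
$\langle q,\cB q\rangle=\sum_{i<j}B_{ij}(q_i-q_j)^2$, we obtain
\[
 \|q\|^2=\sum_J\frac1{|J|}\bigg[\Big(\sum_{i\in J}q_i\Big)^2
 +\sum_{i<j\text{ in }J}(q_i-q_j)^2\bigg]
 \le\frac{4A_*^2}{H^3}+25H\langle q,\cB q\rangle\,.
\]
This holds for every $s$, so
\[
 \partial_s\|q\|^2=2\langle q,\cB q\rangle
 \ge\frac2{25H}\Big(\|q\|^2-\frac{4A_*^2}{H^3}\Big)\,.
\]
We integrate backwards from $\|q(\tau)\|^2=2$. By~\eqref{mass} and $\tau/H=M$,
\[
 \|q(0)\|^2\le\frac{4A_*^2}{H^3}+2\e^{-2M/25}\le CM^{-41}\,.
\]
On the other hand, $\|r(0)\|^2\le CM^2K=CM^{39}$. Therefore
$|\langle q(0),r(0)\rangle|\le C/M$. Now~\eqref{key} at $s=0$, together with $A(0)\ge0$
and~\eqref{mass}, gives $\nabla v_p(\tau)\ge-C/M$. This proves
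Proposition~\ref{prop:compare}.\qed

\subsection{Conclusion of the proof of Theorem~\ref{thm}}

Take $M=\lfloor N^{\omega/20}\rfloor$ and $\xi=\omega/40$. Then $K\le N^{1/5}$,
$\tau\le N^{4\omega/5}$ and $N^\xi=o(M)$.

Define $x$ by~\eqref{zoom} with $j=i_0$, $\nu=\varrho_*$ and
$t_0=T-\tau/(N\varrho_*^2)$. Lemma~\ref{lem:quantiles} gives $c\le\varrho_*\le C$, so
$t_0>t_1$ and $T-t_0\le N^{-9/10}$. By Assumption~$(2)$, a union bound and the same
lemma, with probability at least $1-1/N$,
\[
 x_j(s)-x_i(s)=j-i+O(KN^{-2/5}+N^\xi)\,,\qquad i,j\in I\,,\quad s\in[0,\tau]\,.
\]
On this event $x$ is $1$-rigid.

Let $a_\pm=1\pm1/M$. Take two DBMs with initial law $\mu_\G$, their initial data being
independent of all the Brownian motions. Define $y^\pm$ from them by~\eqref{zoom} with
$j=i_0'$, $\nu=a_\pm\varrho_\#$ and $t_0=0$. We choose their driving noises so that the
rescaled Brownian motions $W_i$, $i\in I$, are those of $x$, and we use new independent
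ones for the other indices. The semicircle density is smooth and positive in the bulk,
so
\[
 N\varrho_\#(\gamma_{i_0'+j,sc}-\gamma_{i_0'+i,sc})=j-i+O(KN^{-1/2})\,,
 \qquad i,j\in I\,.
\]
By Lemma~\ref{lem:time} with $\alpha/2$ in place of $\alpha$, the process $y^\pm$ is
$a_\pm$-rigid with probability at least $1-1/N$.

We apply Proposition~\ref{prop:compare} to the pairs $(x,y^-)$ and $(y^+,x)$. With
probability at least $1-C/M$,
\begin{equation}\label{sandwich}
 \nabla y_p^-(\tau)-\frac CM\le\nabla x_p(\tau)\le\nabla y^+_p(\tau)+\frac CM\,,
 \qquad 0\le p<n\,.
\end{equation}
Write $X=(\nabla x_p(\tau))_{0\le p<n}$, and let $G$ have the law of
$(N\varrho_\#\nabla\lambda_{i_0'+p})_{0\le p<n}$ under $\mu_\G$. By stationarity,
$(\nabla y^\pm_p(\tau))_{0\le p<n}$ has the law of $a_\pm G$.

Choose $S$ such that $\cO$ is supported in $(-S,S)^n$. Let $\psi$ be a Lipschitz
function on $[0,\infty)^n$ that is nondecreasing in each variable $u_p$ and depends on
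it only through $\min\{u_p,S\}$. Such a function is bounded, and it changes by $O(1/M)$
when its argument is multiplied by $a_\pm$ or shifted by $O(1/M)$.
Thus~\eqref{sandwich} implies
\[
 \E\psi(X)=\E\psi(G)+O(1/M)\,.
\]
For $C_0$ large enough, both
\[
 \psi_0(u)=C_0\sum_p\min\{u_p,S\}\qquad\text{and}\qquad
 \psi_0(u)+\cO(-u_0,\,-u_0-u_1,\,\dots,\,-u_0-\dots-u_{n-1})
\]
are functions of this kind. Subtracting the two resulting identities
gives~\eqref{main}.\qed

\begin{remark}
The argument bounds the error in~\eqref{main} by
$C/M+C\,\P(x\text{ is not $1$-rigid})$. We have taken $i_0$ to be deterministic. If the
labeling is random, one may also use a random $i_0$ determined by the process up to
time $t_1$: condition on $i_0$ and average this bound.
\end{remark}

\appendix

\section{Quantiles of the semicircular flow}

\begin{lemma}\label{lem:quantiles}
Under Assumption~$(1)$ of Theorem~\ref{thm} we have $c\le\varrho_*\le C$. If
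$t\in[t_1,T]$, $T-t\le N^{-9/10}$ and $|j-k_*|,|k-k_*|\le2N^{1/2}$, then
\[
 N\varrho_*\big(\gamma_k(t)-\gamma_j(t)\big)=(k-j)\big(1+O(N^{-2/5})\big)\,.
\]
\end{lemma}

\begin{proof}
Let $t=t_1+h\in[t_1,t_2]$ and $\theta=1-\e^{-h}\le N^{-\epsilon}$. By the semigroup
property,
\begin{equation}\label{subord}
 m_t(z)=\int\frac{\dd\varrho_{t_1}(y)}{\e^{-h/2}y-z-\theta m_t(z)}
 =\e^{h/2}\,m_{t_1}\big(\e^{h/2}(z+\theta m_t(z))\big)\,.
\end{equation}
Cauchy--Schwarz and the imaginary part of the first equality give
$|m_t|^2\le\im m_t/(\im z+\theta\im m_t)$, and hence $\theta|m_t|\le\sqrt\theta$. For
$|\re z-E_*|\le\Sigma/2$ and $0<\im z\le1$, the argument of $m_{t_1}$
in~\eqref{subord} therefore lies in the convex set $\mathcal D_\Sigma$. In particular
$|m_t(z)|\le C$. Subtracting~\eqref{subord} for two such pairs $(t,z)$ and $(t',z')$,
we get
\[
 |m_t(z)-m_{t'}(z')|\le CN^\delta\big(|z-z'|+|t-t'|\big)
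 +CN^{\delta-\epsilon}|m_t(z)-m_{t'}(z')|\,.
\]
Since $\delta-\epsilon\le-\epsilon/2$, the last term can be absorbed. Stieltjes
inversion gives
\begin{equation}\label{lip}
 |\varrho_t(E)-\varrho_{t'}(E')|\le CN^\delta\big(|E-E'|+|t-t'|\big)
\end{equation}
for $t,t'\in[t_1,t_2]$ and $E,E'$ within $\Sigma/2$ of $E_*$. Comparing with time
$t_1$, we see that $c\le\varrho_t(E)\le C$ in this region.

Next, apply Weyl's inequality to the matrix model of Subsection~\ref{sec:flow} and let
$d\to\infty$. This yields
\[
 |\gamma_{k_*}(t+h)-\e^{-h/2}\gamma_{k_*}(t)|\le2\sqrt h\,,\qquad t,h\ge0\,.
\]
As $\gamma_{k_*}(t_1)=E_*+O(1/N)$, we have $\gamma_{k_*}(t)=E_*+o(1)$ on $[t_1,t_2]$.
So $c\le\varrho_*\le C$. For $t,j,k$ as in the statement, the last display and the
lower bound on the density place $\gamma_j(t)$ and $\gamma_k(t)$ within $CN^{-9/20}$ of
$\gamma_{k_*}(T)$. By~\eqref{lip} and $\delta\le1/20$, we have
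$\varrho_t=\varrho_*+O(N^{-2/5})$ between these two points. The claim follows from
$\int_{\gamma_j(t)}^{\gamma_k(t)}\varrho_t=(k-j)/N$.
\end{proof}

\section{Rigidity along the stationary DBM}\label{app:time}

\begin{lemma}\label{lem:time}
Let $\alpha,\xi\in(0,1/2)$ and let $\lambda$ solve~\eqref{dbm} with initial law
$\mu_\G$. With probability at least $1-1/N$, we have
$|\lambda_k(t)-\gamma_{k,sc}|\le2N^{-1+\xi}$ for all $t\in[0,1]$ and
$k\in\ii{\alpha N}{(1-\alpha)N}$.
\end{lemma}

\begin{proof}
By stationarity and Proposition~\ref{prop:BEY}, the bound $N^{-1+\xi}$ holds for all
these $k$ at all times in $N^{-4}\mathbb Z\cap[0,1]$, outside an event of probability
$CN^5\e^{-N^c}$.

For $|E|\le3$, let $\varphi$ be a smooth function that increases from $0$ to $1$ on
$[E,E+1/N]$ and is constant on either side, with $|\varphi'|\le CN$ and
$|\varphi''|\le CN^2$. The process $Y=\sum_i\varphi(\lambda_i)$ has drift
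\[
 \frac1N\sum_{i<j}\frac{\varphi'(\lambda_i)-\varphi'(\lambda_j)}{\lambda_i-\lambda_j}
 +\sum_i\Big(\frac{\varphi''(\lambda_i)}{\beta N}
 -\frac{\lambda_i\varphi'(\lambda_i)}2\Big)=O(N^3)\,,
\]
and its quadratic variation grows at rate $O(N^2)$. By the exponential martingale
inequality, $Y$ oscillates by less than $1$ during a given step of the time grid,
except with probability $C\e^{-cN^2}$.

Now $\lambda_k\le E$ implies $Y\le N-k$, whereas $\lambda_k\ge E+1/N$ implies
$Y\ge N-k+1$. So no particle crosses $[E,E+1/N]$ during such a step. We finish with a
union bound over the steps, over $k$, and over the two intervals of length $1/N$
adjacent to $[\gamma_{k,sc}-N^{-1+\xi},\gamma_{k,sc}+N^{-1+\xi}]$.
\end{proof}

\end{document}
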